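# The Chebyshev Wilf class of 132-avoiding involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guibert and Mansour found a family of patterns that are Wilf-equivalent to $12\cdots k$ among 132-avoiding involutions, and asked for a bijective proof. We determine all patterns with this property and construct the bijections. Every other 132-avoiding pattern of length $k$ gives a strictly smaller exponential growth rate. For patterns that are involutions, we also prove sharp upper and lower bounds at every length and give an interpolation formula for the generating function.

## 1. Introduction

Let $I_\tau(n)$ be the number of involutions of length $n$ that avoid both $132$ and $\tau$. Write $\oplus$ and $\ominus$ for direct and skew sum.

Call a permutation **binary** if it is empty, or has the form $\alpha\oplus1$ or $(\alpha\oplus1)\ominus(\beta\oplus1)$ with $\alpha,\beta$ binary. Binary permutations avoid $132$ and are counted by the Motzkin numbers $M_k$. The binary involutions of length $k$ are $12\cdots k$ and the permutations
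$$\big((\alpha\oplus1)\ominus(\alpha^{-1}\oplus1)\big)\oplus 12\cdots r,\qquad \alpha\text{ binary},\quad 2|\alpha|+2+r=k,\quad r\ge 0.$$
Their number is $1+M_0+\dots+M_{\lfloor k/2\rfloor-1}=\Theta(3^{k/2}k^{-3/2})$.

### Previous results

Guibert and Mansour [GM] expressed the generating function of $I_{12\cdots k}(n)$ through Chebyshev polynomials. Their main theorem says that $I_\tau=I_{12\cdots k}$ when $\tau$ has length $k$ and is a double-wedge pattern followed by fixed points. These are $O(2^{k/2})$ of the binary involutions. They gave a bijection for $2134\cdots k$ and posed a general bijective proof as a challenge. Their sequel [GM2] studies further statistics on restricted 132-avoiding involutions.

More is known for permutations. Mansour and Vainshtein [MV] gave a recurrence for the generating function of $S_n(132,\tau)$ and solved it for wedge patterns and for layered patterns with at most three layers. Albert and Bouvel [AB] developed a general theory of Wilf-equivalence for these classes. In particular, for $\tau\in S_k(132)$ they proved $|S_n(132,\tau)|\le|S_n(132,12\cdots k)|$, with equality for all $n$ exactly for the $M_k$ binary patterns. Their proof of these equalities is bijective.

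Inserting that result into the recurrences of [GM] shows that $I_\tau=I_{12\cdots k}$ for every binary involution of length $k$. We regard this sufficient condition as known in substance, and take it as the state of the art.

### New results

**Theorem 1 (classification).** *Let $k\ge2$.*

*(a) A permutation $\tau$, of any length, satisfies $I_\tau(n)=I_{12\cdots k}(n)$ for all $n$ if and only if it is a binary involution of length $k$.*

*(b) For every other $\tau\in S_k(132)$, involution or not,*
$$\limsup_n I_\tau(n)^{1/n}<2\cos\frac{\pi}{k+1}=\limsup_n I_{12\cdots k}(n)^{1/n}.$$

**Theorem 2 (sharp bounds).** *For every involution $\tau\in S_k(132)$ and every $n$,*
$$I_{k\cdots21}(n)\le I_\tau(n)\le I_{12\cdots k}(n).$$
*If $\tau$ is not binary, the upper bound is strict for every $n\ge k+2$.*

So equality in the upper bound at one length $n\ge k+2$ forces equality at all lengths. The threshold $k+2$ cannot be lowered in general. The hypothesis on $\tau$ is needed, since every non-involution violates the upper bound at $n=k$.

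**Theorem 3 (bijection).** *Let $\tau$ be a binary involution of length $k$ with $r$ fixed points. There is an explicit length-preserving bijection from the $\{132,\tau\}$-avoiding involutions to the $\{132,12\cdots k\}$-avoiding involutions. It preserves $\min(\mathrm{fix},r)$, where $\mathrm{fix}$ is the number of fixed points.*

This answers the challenge of [GM].

Finally, **Theorem 4** in Section 4 gives the generating function, by length and fixed points, for *every* involution $\tau\in S_k(132)$. Section 7 uses it to show that these patterns fall into exponentially fewer Wilf classes than there are patterns.

We use the encoding by noncrossing matchings and the leftmost-occurrence argument of [AB]. The main additional tool is a commuting family of transfer matrices.

## 2. Words

A *forest* is a Dyck word in the letters $U,D$. Its size $|A|$ is half its length. A *tree* is a forest of the form $\langle A\rangle=UAD$ with $A$ a forest. Every forest is uniquely a concatenation of trees. Put $N_k=U^kD^k$ and $\bullet=UD$.

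The rules $\pi(\langle A\rangle)=\pi(A)\oplus1$ and $\pi(AB)=\pi(A)\ominus\pi(B)$ define the standard bijection from forests to 132-avoiding permutations. Under it, the $i$-th $D$ from the left is matched with the $\pi_i$-th $U$ from the right. So deleting an entry means deleting a matched pair (compare [AB, §2]).

We identify forests with permutations. Thus $N_k=12\cdots k$ and $\bullet^k=k\cdots21$. A nonempty forest is binary if it is $\langle A\rangle$ or $\langle A\rangle\langle B\rangle$ with $A,B$ binary.

Let $w'$ be the word $w$ reversed, with $U$ and $D$ exchanged. Then $\pi(A')=\pi(A)^{-1}$. The involutions of length $n$ are therefore the *symmetric* forests $ww'$, where $w$ is a Dyck prefix of length $n$. The number of fixed points is the final height of $w$.

In an arbitrary word, match $U$ and $D$ as parentheses. The word then factors uniquely as
$$L_0\,D\,L_1\cdots D\,L_i\,U\,L_{i+1}\cdots U\,L_j,$$
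where the displayed letters are unmatched and the *blocks* $L_0,\dots,L_j$ are forests. A word *contains* a forest $A$ if some set of its matched pairs spells $A$. The matched pairs of a factor are exactly the matched pairs of the word that lie inside that factor. We use three facts.

- **(F1)** A word contains a tree if and only if one of its blocks does.
- **(F2)** A word $w$ contains $AB$ if and only if $w=xv$, where $x$ contains $A$ and $v$ contains $B$.
- **(F3)** The word $ww'$ contains $A\sigma A'$ if and only if $w=xv$, where $x$ contains $A$ and $vv'$ contains $\sigma$.

Only the forward direction of (F3) needs comment. Suppose an occurrence has $A$ in the first $i$ letters of $ww'$, has $A'$ in the last $j$ letters, and has $\sigma$ between them. By symmetry the first $j$ letters also contain $A$. Take $x$ to be the first $\min(i,j)$ letters.

Give a word of length $n$ the weight $t^{n+1}$, so that weights multiply when two words are joined by a single letter. Let $u_A$ be the total weight of the forests avoiding $A$. Let
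$$J_\tau=\sum_n I_\tau(n)t^{n+1},$$
which is the total weight of the Dyck prefixes $w$ such that $ww'$ avoids $\tau$. Note that $u_\emptyset=J_\emptyset=0$ and $u_{A'}=u_A$.

Put $z=1/t$. For any forest $A$ and any symmetric forest $\sigma$,
$$u_{\langle A\rangle}=\frac1{z-u_A},\qquad J_{\langle\sigma\rangle}=u_{\langle\sigma\rangle}(1+J_\sigma).\tag{1}$$
Indeed, $\langle L\rangle$ avoids $\langle A\rangle$ exactly when $L$ avoids $A$. Also, a Dyck prefix is either $L$ or $LU\omega$, with $L$ a forest and $\omega$ a Dyck prefix.

Define Chebyshev polynomials by $[0]=0$, $[1]=1$ and $[j+1]=z[j]-[j-1]$. Write $u_k=u_{N_k}$ and $J_k=J_{N_k}$. Then (1) gives the formulas of [CW] and [GM]:
$$u_k=\frac{[k]}{[k+1]},\qquad J_k=\frac{[1]+\dots+[k]}{[k+1]}.\tag{2}$$

Let $q=t+t^3+2t^5+\cdots$ be the total weight of all forests, so that $q+q^{-1}=z$. By induction,
$$[j]=\frac{q^{-j}-q^j}{q^{-1}-q},\qquad J_k=\frac{q(1-q^k)}{(1-q)(1+q^{k+1})}.\tag{3}$$

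## 3. The bijection

A forest avoids $N_l$ if and only if its height stays below $l$. A Dyck prefix avoids $N_l$ if and only if it never falls $l$ below its running maximum.

**Lemma 3.1.** *For $l,r\ge1$ there are explicit length-preserving bijections*

*(a) from the forests avoiding $N_lN_r$ to the forests avoiding $N_{l+r}$;*

*(b) from the Dyck prefixes avoiding $N_l$ to the Dyck prefixes whose height stays below $2l$.*

The equality in (a) is known [MV, AB]. Part (b) is a folding argument; see [D] for related bijections between paths in strips.

*Proof.* Consider paths in the strip $[0,l-1]$. Let $C$ denote the word of such a path from $0$ to $l-1$. Let $P_i$, $Q$ and $R$ denote words of such paths that start at $l-1$ and end at $l-1$, at $0$, and anywhere, respectively. Both maps fix the paths that never reach height $l$.

(a) Take a forest that reaches height $l$. Cut its shortest prefix containing $N_l$ at the first visits to heights $l,l+1,\dots$. This writes the forest uniquely as
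$$CU\,(P_1U)\cdots(P_hU)\,QD\cdot B_0DB_1\cdots DB_h,\qquad h\ge0.$$
The dot marks the end of that prefix, which is at height $h$, and the $B_i$ are forests. By (F1) and (F2), the forest avoids $N_lN_r$ exactly when every $B_i$ has height below $r$. Send it to
$$C\,(UB_0D)\,P_1\,(UB_1D)\cdots P_h\,(UB_hD)\,Q.$$
This is the unique decomposition of a forest with maximum height in $[l,l+r-1]$ at its steps between heights $l-1$ and $l$. So the map is a bijection.

(b) In the same way, a Dyck prefix that reaches $l$ and avoids $N_l$ is uniquely
$$CU\,(P_1U)\cdots(P_hU)\,(R),\qquad h\ge0.$$
Exchange $U$ and $D$, without reversing, in the first, third, fifth, … bracketed factor. The result is the unique decomposition of a path in $[0,2l-1]$ that reaches $l$, cut after each step between heights $l-1$ and $l$. ∎

**Proof of Theorem 3.** We first define, following [AB], a size-preserving bijection $\Phi_A$ from the forests avoiding a binary forest $A$ to those avoiding $N_{|A|}$. For $A=\emptyset$ both sets are empty. For $A=\langle B\rangle$, replace each tree $\langle L\rangle$ by $\langle\Phi_B(L)\rangle$.

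For $A=ab$, with trees $a,b$ of sizes $l,m$, compose three maps.

1. Keep the shortest prefix containing $a$, and apply $\Phi_b$ to each block of the rest. Do nothing if there is no such prefix. By (F1) and (F2), this is a bijection onto the forests avoiding $aN_m$.
2. Keep the shortest suffix containing $N_m$, and apply $\Phi_a$ to each block of the rest. Do nothing if there is no such suffix. This is a bijection onto the forests avoiding $N_lN_m$.
3. Apply Lemma 3.1(a).

Now let $\tau$ be symmetric and binary, of size $k$. We define a bijection $\Psi_\tau$ from the Dyck prefixes $w$ with $ww'$ avoiding $\tau$ to the Dyck prefixes of height below $k$. The latter encode the involutions avoiding $12\cdots k$. For $\tau=\emptyset$ both sets are empty. Otherwise there are two cases.

- If $\tau=aa'$, then by (F3) and (F1) the condition is that every block of $w$ avoids $a$. Apply $\Phi_a$ to each block, and then apply Lemma 3.1(b).
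- If $\tau=\langle\sigma\rangle$, use the decomposition behind (1). Send $L$ to $\Phi_\tau(L)$, and send $LU\omega$ to $\Phi_\tau(L)\,U\,\Psi_\sigma(\omega)$.

Each step is invertible. In the first case $r=0$, so the claim about $\min(\mathrm{fix},r)$ is trivial. In the second case $\sigma$ has $r-1$ fixed points, and the claim follows by induction. ∎

## 4. A formula for every involution pattern

A *path* is a word together with a starting height, such that all heights are nonnegative. Matrices and vectors are indexed by $h=0,1,2,\dots$.

Let $T$ be the adjacency matrix of the half-line. Then $G=(z-T)^{-1}=\sum_n t^{n+1}T^n$ counts all paths by their endpoints. For a forest $A$, define two more matrices.

- $Z_A(h,h')$ is the total weight of the paths from $h$ to $h'$ that avoid $A$.
- $E_A(h,h')$ is the sum of $t^{\text{length}}$ over the paths from $h$ to $h'$ that contain $A$ but have no proper prefix containing $A$.

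The coefficient of each power of $t$ is a banded matrix, so products are well defined. By (F2),
$$G-Z_A=E_AG,\qquad E_{AB}=E_AE_B,\qquad Z_{AB}=Z_A+E_AZ_B.\tag{4}$$

For a tree $a=\langle B\rangle$ put
$$s_a=u_a+u_a^{-1},\qquad \delta_a=s_a-z=u_a-u_B.$$
The series $\delta_a$ is nonzero and has nonnegative coefficients.

**Lemma 4.1.** *For a tree $a$,*
$$Z_a=(s_a-T)^{-1},\qquad E_a=\delta_a(s_a-T)^{-1}.$$
*Consequently $E_A$ and $Z_A$ depend only on the multiset of the series $u_a$, where $a$ runs over the trees of $A$.*

*Proof.* A path from $h$ to $h'$ with minimum height $m$ has $h+h'-2m+1$ blocks, which can be chosen freely. By (F1),
$$Z_a(h,h')=\sum_{m=0}^{\min(h,h')}u_a^{\,h+h'-2m+1}.\tag{5}$$
The same sum with $q$ in place of $u_a$ is the entry of $G=(q+q^{-1}-T)^{-1}$. Since $t\mapsto q$ is an invertible change of variable, this is an identity of formal power series in $q$. Substituting $u_a$ for $q$ gives the formula for $Z_a$. By (4), $E_a=1-Z_a(z-T)=\delta_aZ_a$. These matrices commute, so (4) gives the last assertion. ∎

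Let $y$ mark the final height, and put $\mathbf y=(y^h)_{h\ge0}$. For any forest $\tau$, let $Y_\tau(h)$ be the total weight, with this marking, of the paths $w$ from $h$ such that $ww'$ avoids $\tau$. Then $J_\tau(y):=Y_\tau(0)$ refines $J_\tau$ by the number of fixed points. Cutting at the shortest prefix containing $A$ and using (F3), we get
$$Y_{A\sigma A'}=Z_A\mathbf y+E_AY_\sigma.\tag{6}$$

Put
$$f(s)=\frac{s-\sqrt{s^2-4}}2=s^{-1}+s^{-3}+\cdots,\qquad g(s)=\frac{f(s)}{1-yf(s)}.$$
Thus $f(z)=q$ and $f(s_a)=u_a$. Write $g[s_1,\dots,s_i]$ for a divided difference, using derivatives at repeated nodes.

Every symmetric forest has the form $AA'$ or $AcA'$, where $c$ is a symmetric tree. So the next theorem covers all involution patterns.

**Theorem 4.** *Let $A$ have trees $a_1,\dots,a_m$, and put $s_i=s_{a_i}$. Then*
$$J_{AA'}(y)=\sum_{i=1}^m g[s_1,\dots,s_i]\prod_{j<i}(z-s_j),\qquad u_A=J_{AA'}(0).$$
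*In other words, $J_{AA'}(y)$ is the value at $z$ of the polynomial interpolating $g$ at $s_1,\dots,s_m$. If $c=\langle\sigma\rangle$ is a symmetric tree, then $J_c(y)=u_c\,(1+yJ_\sigma(y))$ and*
$$J_{AcA'}(y)=J_{AA'}(y)+\frac{J_c(y)}{g(s_c)}\;g[s_1,\dots,s_m,s_c]\prod_{j=1}^m(z-s_j).$$

*Proof.* The identity in the proof of Lemma 4.1 shows that entry $0$ of $(s-T)^{-1}\mathbf y$ is $g(s)$. The divided difference of $s\mapsto(s-T)^{-1}$ at $s_1,\dots,s_i$ is $(-1)^{i-1}\prod_{j\le i}(s_j-T)^{-1}$. Hence
$$\big(E_{a_1}\cdots E_{a_{i-1}}Z_{a_i}\mathbf y\big)(0)=g[s_1,\dots,s_i]\prod_{j<i}(z-s_j).\tag{7}$$
By (4), $Z_A=\sum_iE_{a_1}\cdots E_{a_{i-1}}Z_{a_i}$. So (6) with $\sigma=\emptyset$ gives the first formula. At $y=0$ it gives $J_{AA'}(0)=Z_A(0,0)=u_A$.

The formula for $J_c(y)$ is (1) with the final height marked.

A path from $h$ is uniquely $L_1D\cdots L_jD\,\omega$, where $0\le j\le h$, the $L_i$ are forests and $\omega$ is a Dyck prefix. By (F1) and $c=c'$,
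$$Y_c(h)=J_c(y)\sum_{j=0}^hu_c^jy^{h-j},\qquad (Z_c\mathbf y)(h)=g(s_c)\sum_{j=0}^hu_c^jy^{h-j}.\tag{8}$$
Thus $Y_c=\frac{J_c(y)}{g(s_c)}Z_c\mathbf y$. Substitute this into (6) and apply (7) to the forest $Ac$. ∎

For example, suppose the $a_i$ are binary, of distinct sizes $l_i$. Put $p_i=[l_i][l_i+1]$, so that $\delta_{a_i}=1/p_i$. Lagrange's formula gives
$$J_{AA'}(y)=\sum_{i=1}^m\frac{[l_i]}{[l_i+1]-y[l_i]}\prod_{j\ne i}\frac{p_i}{p_i-p_j}.$$
At $y=0$, Theorem 4 also extends the layered-pattern formulas of [MV] from three layers to any number of layers.

## 5. Proof of Theorem 2

In Sections 5 and 6 we set $y=1$, so that $\mathbf y$ is the all-ones vector $\mathbf 1$. Inequalities between series, vectors or matrices are coefficientwise. Write $A\preceq B$ if $Z_A\le Z_B$. This implies $u_A\le u_B$.

**Lemma 5.1.** *Let $\sigma,\kappa$ be symmetric forests.*

*(a) If $A\preceq B$, then $CA\preceq CB$ and $AC\preceq BC$ for every forest $C$.*

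*(b) If $b$ is a tree and $u_A\le u_b$, then $A\preceq b$.*

*(c) If $c$ is a symmetric tree, $u_\sigma\le u_c$ and $J_\sigma\le J_c$, then $Y_\sigma\le Y_c$.*

*(d) If $A\preceq B$ and $Y_\sigma\le Y_\kappa$, then $Y_{A\sigma A'}\le Y_{B\kappa B'}$.*

*Proof.* (a) By (4) and Lemma 4.1,
$$Z_{BC}-Z_{AC}=Z_{CB}-Z_{CA}=E_C(Z_B-Z_A).\tag{9}$$

(b) Every block of a path avoiding $A$ avoids $A$. So $Z_A$ is at most the sum (5) with $u_A$ in place of $u_a$, and this is at most $Z_b$.

(c) For any forest $\sigma$, the decomposition used for (8) gives
$$Y_\sigma(h)\le J_\sigma\sum_{j=0}^hu_\sigma^j.\tag{10}$$
Compare this with (8).

(d) The vector $X_\sigma=G\mathbf 1-Y_\sigma$ counts the paths $w$ such that $ww'$ contains $\sigma$. Cut such a path before its shortest suffix $v$ for which $vv'$ contains $\sigma$. The preceding part is arbitrary, so $X_\sigma=GV$ for some vector $V\ge0$. By (F3) and (4),
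$$X_{A\sigma A'}=E_AX_\sigma=(G-Z_A)V\ge(G-Z_B)V=E_BX_\sigma\ge E_BX_\kappa=X_{B\kappa B'}.\qquad∎$$

The next lemma is a matrix version of the comparison for permutations in [AB].

**Lemma 5.2.** *If $|A|=k\ge1$, then $\bullet^k\preceq A\preceq N_k$. If $A$ is binary, then $u_A=u_k$. Otherwise $u_k-u_A\ge t^{2k+3}$.*

*Proof.* The equality for binary $A$ comes from $\Phi_A$. We prove the rest by induction on $k$.

*Upper bound.* By Lemma 5.1(b), it suffices to compare $u_A$ with $u_k$. If $A=\langle B\rangle$, then (1) gives
$$u_k-u_A=u_ku_A(u_{k-1}-u_B)\ge t^2(u_{k-1}-u_B).$$
This proves both the bound and the estimate for non-binary $A$.

Suppose $A=BC$ with $|B|=l\ge1$ and $|C|=r\ge1$. Then $A\preceq BN_r\preceq N_lN_r$, and $u_{N_lN_r}=u_k$. This proves the bound. Since $E_B(0,0)\ge t^{2l}$, equation (9) also gives $u_k-u_A\ge t^{2l}(u_r-u_C)$. The same holds with $B$ and $C$ exchanged. This proves the estimate when $A$ has exactly two trees.

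If $A$ has at least three trees, then $A\preceq N_lN_iN_j\preceq N_lN_{i+j}$ for some positive $l,i,j$ with sum $k$. By (9),
$$u_k-u_A\ge E_{N_l}(0,1)\,\big(Z_{N_{i+j}}-Z_{N_iN_j}\big)(1,0)\ge t^{2l+1}\cdot t^{2i+2j+2}=t^{2k+3}.$$
The first factor is bounded using the path $UN_l$. For the second, $Z_{N_{i+j}}(1,0)=u_{N_iN_j}^2$ counts the paths from $1$ to $0$ whose two blocks both avoid $N_iN_j$. One of these is $N_iDN_j$, which itself contains $N_iN_j$.

*Lower bound.* By Lemma 5.1(a) we may assume $A=\langle B\rangle$. By induction $\bullet^k\preceq\bullet B$. Since $u_\bullet=\delta_\bullet=t$,
$$u_{\bullet B}=t+\sum_{h\ge0}t^{h+2}Z_B(h,0)\le t+\sum_{h\ge0}t^{h+2}u_B^{h+1}=u_A.$$
Lemma 5.1(b) now gives $\bullet B\preceq A$. ∎

**Lemma 5.3.** *For $l,r\ge1$ and $k=2l+r$,*
$$J_k-J_{N_lN_rN_l}=(J_k-J_{2l})\,u_lu_{l+1}\cdots u_{l+r}.$$

*Proof.* Theorem 3 gives $J_{N_lN_l}=J_{2l}$. Also $E_{N_l}(0,h)=(u_l-u_{l-1})u_l^{h+1}$. So (6) and (8) give
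$$J_{N_lN_rN_l}-J_{2l}=\frac{(u_l-u_{l-1})\,u_lJ_r}{(1-u_l)(1-u_lu_r)}=\frac{[r+1]\,J_r}{([l+1]-[l])\,[l+r+1]}.$$
Here we used $u_l-u_{l-1}=1/([l][l+1])$ and
$$1-u_lu_r=\frac{[l+r+1]}{[l+1][r+1]}.\tag{11}$$

Put $K=\dfrac{q^{2l+1}(1+q)(1-q^r)}{(1-q)(1+q^{2l+1})}$. By (3),
$$J_{N_lN_rN_l}-J_{2l}=K\,\frac{1-q^{r+1}}{1-q^{k+r+2}},\qquad J_k-J_{2l}=\frac K{1+q^{k+1}}.$$
Therefore
$$\frac{J_k-J_{N_lN_rN_l}}{J_k-J_{2l}}=\frac{q^{r+1}(1-q^{2l})}{1-q^{2l+2r+2}}=\frac{[l]}{[l+r+1]}=u_l\cdots u_{l+r}.\qquad∎$$

### The upper bound

We use induction on $k=|\tau|$. There are three cases.

*Case $\tau=\langle\sigma\rangle$.* By (1) and Lemma 5.2,
$$J_k-J_\tau\ge u_k(J_{k-1}-J_\sigma)\ge t(J_{k-1}-J_\sigma).$$
Since $\tau$ is binary exactly when $\sigma$ is, the bound and its strictness follow by induction.

*Case $\tau=AA'$ with $|A|=l$.* Here
$$J_\tau=\sum_hZ_A(0,h)\le\sum_hu_A^{h+1}\le\sum_hu_l^{h+1}=J_{N_lN_l}=J_k.$$
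Suppose $A=BC$ with $B,C$ nonempty. For $n>k$, the word $BU^{n-k}C$ contains $A$ although none of its blocks does. So the first inequality is strict at length $n$.

If instead $A$ is a non-binary tree, the gap in the second inequality is at least $\sum_{h\ge0}t^ht^{2l+3}$. So that inequality is strict at every length $n\ge k+2$. In this situation $u_l-u_A$ is divisible by $t^{2l+3}$, so $I_\tau(k+1)=I_{12\cdots k}(k+1)$. This shows that the threshold $k+2$ is sharp.

*Case $\tau=AcA'$ with $|A|=l\ge1$ and $c$ a symmetric tree of size $r$.* Induction, Lemma 5.2 and Lemma 5.1(c) give $Y_c\le Y_{N_r}$. Lemma 5.1(d) then gives $J_\tau\le J_{N_lN_rN_l}$.

The prefixes of $U^{2l}DUDU\cdots$ show that $J_k-J_{2l}\ge\sum_{n\ge2l}t^{n+1}$. By Lemma 5.3, $J_k-J_\tau\ge\sum_{n\ge k+1}t^{n+1}$.

### The lower bound

We prove $Y_{\bullet^k}\le Y_\tau$ by induction on $k$. If $\tau=a\sigma a'$ with $a$ a tree, apply Lemma 5.2 and Lemma 5.1(d).

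If $\tau=\langle\sigma\rangle$, then by Lemma 5.2 and Lemma 5.1(c) it suffices to show $J_{\bullet^k}\le J_\tau$. Equation (1), Lemma 5.2 and induction give $J_{\langle\bullet^{k-1}\rangle}\le J_\tau$. It remains to prove
$$J_{\bullet^k}\le J_{\langle\bullet^{k-1}\rangle}.$$
For $k\le2$ the two sides are equal. For $k\ge3$ we give a size-preserving injection.

Call a factor $UD$ a *leaf*. A forest avoids $\bullet^k$ exactly when it has at most $k-1$ leaves. It avoids $\langle\bullet^{k-1}\rangle$ exactly when each of its trees has at most $k-2$ leaves.

The injection fixes the symmetric forests that satisfy both conditions. Any other symmetric forest avoiding $\bullet^k$ is a single tree with $k-1$ leaves. Write it as $U^rWD^r$, where $r\ge1$ and the forest $W=ww'$ has at least two trees.

If $r$ is even, put $W^*=W$. If $r$ is odd, put $W^*=vv'$, where $v$ is $w$ followed by the letter opposite to its last letter. In the odd case $W^*$ has $k$ leaves and at least three trees. In both cases every tree of $W^*$ has at most $k-2$ leaves. Send
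$$U^rWD^r\longmapsto\bullet^{\lfloor r/2\rfloor}\,W^*\,\bullet^{\lfloor r/2\rfloor}.$$
The image is symmetric, has the same size, and avoids $\langle\bullet^{k-1}\rangle$. It has $k-1+r\ge k$ leaves. So it is not one of the fixed forests, and it determines $r$ and then $W$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

Put $\rho_k=1/\big(2\cos\frac\pi{k+1}\big)$, with $\rho_1=\infty$. This sequence is strictly decreasing. At $z=2\cos\theta$ we have $[j]=\sin j\theta/\sin\theta$. So by (2), both $u_k$ and $J_k$ have radius of convergence $\rho_k$. By Theorem 3, so does $J_\tau$ for every symmetric binary $\tau$ of size $k$.

**Part (b).** We show by induction on $k$ that $J_\tau$ has radius greater than $\rho_k$ for every other forest $\tau$ of size $k$. There is no such forest for $k\le2$, so let $k\ge3$ and put $\rho=\rho_k$.

Call a series with nonnegative coefficients *subcritical* if its radius of convergence exceeds $\rho$. Sums and products of subcritical series are subcritical. So is $1/(1-P)$, provided $P$ is subcritical and $P(\rho)<1$. By Lemma 5.2 and induction, $u_B$ and $J_B$ are subcritical whenever $|B|<k$.

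From (2) and (11) we obtain
$$\rho\,u_{k-1}(\rho)=1,\qquad u_i(\rho)u_j(\rho)<1\ \text{ if }i+j<k,\qquad u_{k/2}(\rho)=1\ \text{ if $k$ is even}.\tag{12}$$
In particular $u_j(\rho)<1$ when $2j<k$.

Let $u_{A,B}$ be the total weight of the forests avoiding both $A$ and $B$. If $|A|=|B|=j<k$, then
$$u_{A,B}(\rho)<u_j(\rho)\quad\text{unless $A=B$ and $A$ is binary}.\tag{13}$$
For non-binary $A$ this follows from Lemma 5.2. If $A\ne B$, then $B$ is counted by $u_A\le u_j$ but not by $u_{A,B}$.

*One tree: $\tau=\langle\sigma\rangle$.* In the decomposition $L$ or $LU\omega$, the forest $L$ must avoid both $\tau$ and $\tau'$. Hence
$$J_\tau=\frac{t\,(1+J_\sigma)}{1-t\,u_{\sigma,\sigma'}}.$$
The forest $\sigma$ is not both symmetric and binary. So (12) and (13) give $\rho\,u_{\sigma,\sigma'}(\rho)<1$, and $J_\tau$ is subcritical.

*Two trees: $\tau=ab$.* Put $\mu=u_{a,b'}$. Then $\mu(\rho)<1$. This follows from (12) if $|a|\ne|b|$, and from (12) and (13) if $|a|=|b|$.

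Let $w$ be a Dyck prefix such that $ww'$ avoids $ab$. Suppose some block of $w$ contains $a$ or $b'$, and let $L$ be the first such block. In $w$ it is followed either by nothing or by $U\omega$, with $\omega$ a Dyck prefix. In $ww'$, the factors $L$, $\omega\omega'$ (if present) and $L'$ appear in this order. There are two possibilities.

- If $L$ contains $a$, then $L'$ and $\omega\omega'$ avoid $b$.
- If $L$ contains $b'$, then $L'$ contains $b$, so $L$ and $\omega\omega'$ avoid $a$.

Including the prefixes with no such block, we get
$$J_\tau\le\frac{\mu+u_b(1+J_b)+u_a(1+J_a)}{1-\mu},$$
which is subcritical.

*At least three trees.* Write $\tau=AcB$, where $c$ is a largest tree. Every tree $d$ of $AB'$ satisfies $2|d|\le|d|+|c|<k$. By Lemma 5.2 and (12), we can choose a real number $\lambda$ with
$$\lambda>\max(1,u_c(\rho)),\qquad\lambda\,u_d(\rho)<1\ \text{ for all these }d.$$

Let $\Lambda=(\lambda^h)_{h\ge0}$. The block decomposition and (10) give
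$$Z_d\Lambda\le\frac{u_d}{(1-u_d/\lambda)(1-\lambda u_d)}\,\Lambda,\qquad Y_c\le\frac{J_c}{1-u_c/\lambda}\,\Lambda.$$
Both scalar factors are subcritical. We also have $E_d\le u_dZ_d$ and $\mathbf 1\le\Lambda$.

The forest $(AB')\,c\,(AB')'$ contains $\tau$. So (6) gives
$$J_\tau\le\big(Z_{AB'}\mathbf 1+E_{AB'}Y_c\big)(0).$$
Expand the right side over the trees $d$ using (4), and apply the bounds above. The result is a finite sum of products of subcritical series. This proves (b).

**Part (a).** Theorem 3 gives sufficiency. Conversely, suppose $I_\tau=I_{12\cdots k}$. Then some 132-avoiding involution of length $k$ contains $\tau$. So $\tau$ avoids $132$ and has length $j$ with $1\le j\le k$.

We have shown that $J_\tau$ has radius at least $\rho_j$. Since $J_\tau=J_k$ has radius $\rho_k$, it follows that $j=k$. By (b), $\tau$ is a binary involution. ∎

## 7. The other Wilf classes

**Corollary 5.** *Let $\tau=ww'$ be an involution in $S_k(132)$.*

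*(a) The series $J_\tau(y)$ is unchanged if the trees within a block of $w$ are reordered. It is also unchanged if one of these trees $a$ is replaced by a tree $b$ with $u_b=u_a$.*

*(b) There is a constant $\gamma<2$ such that the $\binom{k}{\lfloor k/2\rfloor}$ involutions in $S_k(132)$ give only $O(\gamma^k)$ distinct series $J_\tau(y)$.*

*(c) Suppose $\tau=U^rAA'D^r$ with $A$ nonempty, that is, $\tau$ is a fixed-point-free involution followed by $r$ fixed points. Two patterns of this form have the same $J_\tau(y)$ if and only if they have the same $r$ and the same multiset $\{u_a: a\text{ a tree of }A\}$.*

*Proof.* (a) By (1), Lemma 4.1 and Theorem 4, these operations preserve both $u_\tau$ and $J_\tau(y)$, by induction on the number of blocks of $w$.

(b) By (1) and Lemma 4.1, $u_a$ depends only on the unordered rooted tree underlying $a$. So by (a), $J_\tau(y)$ depends only on the sequence of blocks of $w$, viewed as unordered forests.

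Let $H(x)$ count unordered rooted forests. The number of distinct series is at most the coefficient of $t^k$ in $H(t^2)/(1-tH(t^2))$. The radius of convergence of $H$ is $0.338\ldots>1/4$ [O]. Strict comparison with the Catalan series gives $H(1/4)<2$. So the quotient has radius greater than $1/2$.

(c) Sufficiency follows from (a). For necessity, note that the term of lowest degree in $t$ of $q/(1-yq)-J_\tau(y)$ is $t^{k+1}y^r$. So $J_\tau(y)$ determines $r$.

The identity $J_{\langle\sigma\rangle}(y)=J_{\langle\sigma\rangle}(0)\,(1+yJ_\sigma(y))$, used $r$ times, then determines $J_{AA'}(y)$. This is the same as determining row $0$ of $Z_A$.

Each coefficient of $Z_A$ is a polynomial in $T$, and the zeroth rows of $1,T,T^2,\dots$ are linearly independent. So $E_A=\prod_a\delta_a/(s_a-T)$ is determined as a rational function of an indeterminate $T$. Its poles give the multiset of the $s_a$, and $u_a=f(s_a)$. ∎

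We do not classify all the remaining Wilf classes. Since $J_{aa'}=u_a/(1-u_a)$, such a classification would include, by (1), the Wilf classification of all the classes $S_n(132,\tau)$. That problem is the subject of a conjecture in [AB], which we do not settle.
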